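\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{{\overline\Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[The dynamical Bogomolov theorem for lines]{An elementary proof of
the dynamical Bogomolov theorem for lines under polynomial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghioca and Tucker on points of
small canonical height on a line in $\A^m$. It uses only Vandermonde's
determinant and the basic properties of heights.
\end{abstract}

\maketitle

\section{Introduction}

The Bogomolov conjecture, settled by Ullmo \cite{Ullmo} and Zhang
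\cite{Zhang98}, says that a subvariety of an abelian variety over
$\Qbar$ can have Zariski dense sets of points of arbitrarily small
N\'eron--Tate height only if it is a torsion coset. Zhang
\cite{Zhang95, Zhang06} proposed an analogue for polarized
endomorphisms, with preperiodic subvarieties in place of torsion cosets.
Here a subvariety is \emph{preperiodic} if it has only finitely many
distinct images under the iterates of the map. The analogue later had to
be amended \cite{GTZ}, but Ghioca and Tucker \cite{GT} showed that it
holds as stated in the following case. The canonical height $\hh_\Phi$
is recalled in Section~\ref{pre}.

\begin{thm}[Ghioca--Tucker]\label{main}
Let $\Phi=(f_1,\dots,f_m)$ act coordinatewise on $\A^m$, where
$f_1,\dots,f_m\in\Qbar[X]$ all have degree $d>1$. Let $L\subset\A^m$ be
a line over $\Qbar$ which is not preperiodic under $\Phi$. Then, for
some $\epsilon>0$, only finitely many $x\in L(\Qbar)$ satisfy
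$\hh_\Phi(x)\le\epsilon$.
\end{thm}

The case $m=2$, $f_1=f_2$ is due to Baker and Hsia
\cite[Theorem 8.10]{BH}. The proof in \cite{GT} combines the
equidistribution of small points \cite{BH}, Beardon's description of
polynomials with a common Julia set \cite{Bea90, Bea92}, and the
Bogomolov conjecture for $\bG_m^2$ \cite{Zhang92}. Ghioca, Nguyen and Ye
\cite{GNY} went on to treat curves under rational maps, using
equidistribution and Levin's work on local symmetries of Julia sets.
Dujardin, Favre and Ruggiero \cite{DFR} found a different route, which
applies to regular polynomial endomorphisms of $\A^2$. It rests on
Zhang's inequality for successive minima, potential theory, and the
construction of super-stable manifolds.

In this paper we prove Theorem~\ref{main} without any of these tools.
A quotient of two Vandermonde determinants shows that if two polynomials
of equal degree take values of bounded height on a common infinite set,
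then the ratio of their leading coefficients has bounded height, with a
bound \emph{independent of the degree}. Suppose that $L$ has infinitely
many points of arbitrarily small height. If some image of $L$ were not a
line, iteration would produce such ratios equal to a fixed nonzero
multiple of $d^n$, which is impossible for large $n$. So all the images
of $L$ are lines. Their coefficients have bounded height, and
Northcott's theorem ends the proof. Monomial maps need no separate
treatment.

The closest earlier argument is that of \cite{DFR}, which also bounds
the heights of points at infinity and then exploits the dynamics near
those points. The inequality in our Lemma~\ref{lead} can be deduced from
Zhang's, as we explain after its proof; the point here is that it has a
direct proof of a few lines, and that it alone yields the theorem.
Rewriting a Vandermonde determinant in a well-chosen basis is a
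classical device in the theory of the transfinite diameter, which goes
back to Fekete \cite{Fekete}. Transfinite diameters underlie \cite{BH},
and Baker \cite{Baker} used bases built from iterates to bound dynamical
Green's functions. Finally, our expansion at infinity is a truncated
form of the comparison of B\"ottcher coordinates used to study
polynomials with the same Julia set (see \cite{BE}).

\section{Preliminaries}\label{pre}

\noindent{\bf Heights.} The Weil height of an element $x$ of a number
field $K$ is
$$h(x)=\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\,\log\max\{1,|x|_v\},$$
where $|\cdot|_v$ runs over the extensions to $K$ of the standard
absolute values of $\Q$. We use three textbook facts (see
\cite[Chapter 3]{Sil}). First, $h(x^n)=|n|\,h(x)$ for $x\ne0$ and
$n\in\Z$. Second, $h(P(x))-(\deg P)\,h(x)$ is bounded on $\Qbar$ for each
nonconstant $P\in\Qbar[X]$. Third, a number field has only finitely many
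elements of height below a given bound (Northcott's theorem).

If $F\in\Z[X_1,\dots,X_r]$ is a sum of $\lambda$ monomials with
coefficients $\pm1$, then the triangle inequality at the archimedean
places and the ultrametric inequality at the others give
\begin{equation}\label{triangle}
h(F(x_1,\dots,x_r))\le\log\lambda+\sum_{j=1}^r(\deg_{X_j}F)\,h(x_j).
\end{equation}
In particular, $h(xy)\le h(x)+h(y)$ and $h(x-y)\le h(x)+h(y)+\log2$.

\medskip
\noindent{\bf Canonical heights.} We write $f^{\circ n}$ for the $n$-th
iterate of a map $f$; ordinary exponents denote powers. For
$f\in\Qbar[X]$ of degree $d>1$, the canonical height of Call and
Silverman \cite{CS} is
$\hh_f(x)=\lim_{n\to\infty}d^{-n}h(f^{\circ n}(x))$. It is nonnegative,
and it satisfies
\begin{equation}\label{canonical}
\hh_f(f(x))=d\,\hh_f(x),\qquad \hh_f(x)=h(x)+O(1)
\end{equation}
on $\Qbar$ (see \cite[Theorem 3.20]{Sil}). The height in
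Theorem~\ref{main} is
$$\hh_\Phi(x_1,\dots,x_m)=\hh_{f_1}(x_1)+\dots+\hh_{f_m}(x_m).$$

\section{Heights of leading coefficients}

The following lemma involves no dynamics.

\begin{lemma}\label{lead}
Let $P,Q\in\Qbar[X]$ have the same degree $D\ge1$, and let $p$ and $q$
be their leading coefficients. If $h(P(t))+h(Q(t))\le C$ for infinitely
many $t\in\Qbar$, then $h(q/p)\le2C$.
\end{lemma}

\begin{proof}
Since $P$ is nonconstant, there is a constant $H$ with $h(t)\le H$ for
all these $t$. Let $M\ge2$ be an integer, put $N=DM$, and choose $N$
distinct such numbers $t_1,\dots,t_N$.

The polynomials $X^rP(X)^s$, for $0\le r<D$ and $0\le s<M$, have leading
coefficients $p^s$, and their degrees $r+Ds$ take each of the values
$0,\dots,N-1$ once. Listed by degree, they are therefore obtained from
$1,X,\dots,X^{N-1}$ by a triangular matrix of determinant $p^E$, where
$E=N(M-1)/2$. By Vandermonde's formula,
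$$\Delta_P:=\det\bigl(t_j^{\,r}P(t_j)^s\bigr)_{j,\,(r,s)}
=p^E\prod_{i<j}(t_j-t_i)\ne0.$$
The same formula holds for $Q$, so $(q/p)^E=\Delta_Q/\Delta_P$.

The determinant $\Delta_P$ is a sum of $N!$ signed monomials, of degree
at most $D-1$ in each $t_j$ and at most $M-1$ in each $P(t_j)$. Thus
\eqref{triangle} gives
$$h(\Delta_P)\le N\log N+NDH+(M-1)\sum_{j=1}^Nh(P(t_j)),$$
and likewise for $Q$. Hence
$$h(q/p)\le\frac{h(\Delta_P)+h(\Delta_Q)}{E}
\le2C+\frac{4\,(\log(DM)+DH)}{M-1}.$$
Now let $M\to\infty$.
\end{proof}

\begin{remark}
The plane curve parametrized by $(P,Q)$ meets the line at infinity only
at $[p:q]$. So Lemma~\ref{lead} also follows from Zhang's inequality
\cite[Theorem 1.10]{Zhang95} and the formula for the height of a plane
curve, which are combined in this way in \cite[Section 1]{DFR}. We do
not use this.
\end{remark}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
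We assume that no $\epsilon>0$ has the stated property, and deduce that
$L$ is preperiodic. After permuting the coordinates, we may parametrize
$L$ by $(\ell_1(X),\dots,\ell_m(X))$, where the $\ell_i\in\Qbar[X]$ have
degree at most $1$ and $\ell_1(X)=X$. By assumption, the set
$$T_n=\{t\in\Qbar\;\mid\;\hh_\Phi(\ell_1(t),\dots,\ell_m(t))\le d^{-n}\}$$
is infinite for every $n\ge0$. By \eqref{canonical}, there is a constant
$B$ such that $h(x)\le B$ whenever $\hh_{f_i}(x)\le1$ for some $i$.

Fix an index $i$, and put
$$P_n=f_1^{\circ n},\qquad Q_n=f_i^{\circ n}\circ\ell_i,\qquad
R_n=Q_n-a_nP_n,$$
where $a_n\in\Qbar$ is chosen so that $\deg R_n<d^n$. By
\eqref{canonical} and the choice of $B$,
\begin{equation}\label{small}
h(t),\ h(P_n(t)),\ h(Q_n(t))\le B\qquad\text{for all }t\in T_n.
\end{equation}
If $\ell_i$ is constant, then $a_n=0$. Otherwise $P_n$ and $Q_n$ both
have degree $d^n$, and $a_n$ is the ratio of their leading coefficients,
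so Lemma~\ref{lead} applies. In either case we obtain
\begin{equation}\label{bounds}
h(a_n)\le4B,\qquad\text{and hence}\qquad
h(R_n(t))\le6B+\log2\quad\text{for all }t\in T_n.
\end{equation}

\emph{We claim that every $R_n$ is constant.} Suppose that $R_s$ is not,
and let $k=d^s-\deg R_s$, so that $1\le k<d^s$. Then $\ell_i$ is
nonconstant, so no $a_n$ vanishes. We expand
$$u_n:=\frac{Q_n}{a_nP_n}=1+\frac{R_n}{a_nP_n}$$
as a formal power series in $1/X$. Its constant term is $1$, and
$u_s=1+cX^{-k}+O(X^{-k-1})$ for some $c\ne0$. Up to nonzero constant
factors, both $P_{n+1}/P_n^d=f_1(P_n)/P_n^d$ and
$Q_{n+1}/Q_n^d=f_i(Q_n)/Q_n^d$ have the form $1+O(X^{-d^n})$. As $u_n$
and $u_{n+1}$ both have constant term $1$, it follows that
$$u_{n+1}=u_n^d+O(X^{-d^n}).$$
Since $1\le k<d^s$, induction on $n$ gives
$$u_n=1+d^{\,n-s}c\,X^{-k}+O(X^{-k-1})\qquad\text{for all }n\ge s.$$
Therefore
$$\frac{X^kR_n}{Q_n}=X^k(1-u_n^{-1})=d^{\,n-s}c+O(X^{-1}).$$
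In other words, the polynomials $X^kR_n$ and $Q_n$ have the same degree,
and the ratio of their leading coefficients is $d^{\,n-s}c$. By
\eqref{small} and \eqref{bounds}, every $t\in T_n$ satisfies
$$h(t^kR_n(t))+h(Q_n(t))\le(k+7)B+\log2.$$
A second application of Lemma~\ref{lead} now yields
\begin{equation}\label{final}
(n-s)\log d-h(c)\le h(d^{\,n-s}c)\le2(k+7)B+2\log2.
\end{equation}
This is false for large $n$, which proves the claim.

Letting $i$ vary, we have shown that for all $i$ and $n$,
$$f_i^{\circ n}\circ\ell_i=a_{i,n}\,f_1^{\circ n}+b_{i,n}$$
with constants $a_{i,n}$ and $b_{i,n}$. Since $f_1^{\circ n}$ is
surjective, $\Phi^{\circ n}(L)$ is the line parametrized by
$(a_{1,n}X+b_{1,n},\dots,a_{m,n}X+b_{m,n})$. The constants $a_{i,n}$ and
$b_{i,n}$ lie in the number field generated by the coefficients of
$f_1,\dots,f_m,\ell_1,\dots,\ell_m$, and by \eqref{bounds} their heights
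are at most $6B+\log2$. By Northcott's theorem there are only finitely
many lines $\Phi^{\circ n}(L)$. Thus $L$ is preperiodic.
\end{proof}

The proof also supplies a value of $\epsilon$. For a given $n$, the
inequalities \eqref{bounds} and \eqref{final} use only that the single
set $T_n$ is infinite. If $L$ is not preperiodic, then for some $i$ and
$n$ either \eqref{final} fails, or $h(a_n)>4B$, or $R_n$ is a constant
of height greater than $6B+\log2$. For any such $n$ one may take
$\epsilon=d^{-n}$. On the other hand, the argument relies on all the
$P_n$ and $Q_n$ having their poles at one and the same point. As it
stands, it does not recover the results of \cite{GNY} on general curves
and rational maps.

\end{document}
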